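# Depth and Width in Fixed-Point Logic with Witnessed Symmetric Choice and Interpretations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichter proved that fixed-point logic with counting (IFPC) is strictly weaker than its extension by witnessed symmetric choice (IFPC+WSC), which is strictly weaker than the further extension by an interpretation operator (IFPC+WSC+I). We refine both steps into infinite hierarchies. The first is indexed by the nesting depth of choice operators. The second is indexed by the width of interpretations, essentially their dimension times their arity. The two resources are independent, and we determine all inclusions between the fragments in which both are bounded. In particular, Lichter's conjectured nesting hierarchy is strict under every fixed bound on the width. The lower bounds also hold for unwitnessed choice and in the presence of all generalized quantifiers of the permitted width. Whether IFPC+WSC+I captures PTIME remains open.

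## 1. Introduction

A logic for PTIME has to account for algorithms that make arbitrary choices, although its own formulas must be invariant under isomorphisms. Symmetric choice, introduced by Gire and Hoang [6], allows a formula to pick an element of an orbit. In the witnessed variant (WSC), the formula must also define automorphisms showing that it picks from an orbit. This keeps evaluation in polynomial time.

Choice of this kind is limited by the symmetries of the input. The interpretation operator removes this limitation, because it evaluates a sentence in a definable structure that may have other symmetries. Lichter [10] proved

$$\mathrm{IFPC}<\mathrm{IFPC{+}WSC}<\mathrm{IFPC{+}WSC{+}I}\le \mathrm{PTIME}.$$

His second separation uses one interpretation, which deletes vertices and outputs a colored graph. This leaves open whether a few simple interpretation operators already give the whole logic. Lichter also defined fragments $\mathrm{WSCI}^n(\mathrm{IFPC})$ with $n$ alternations of choice and interpretation operators. He separated the first two and conjectured that all of them differ.

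**Results.** The *depth* of a formula is the nesting depth of its choice operators. The *width* of an interpretation is the largest number of element variables, other than parameters, that are free in one of its formulas. Let $L_{n,a}$ be the fragment of IFPC+WSC+I of depth at most $n$ in which all interpretations have width at most $a$. Let $L_{\omega,a}=\bigcup_n L_{n,a}$, and let $\mathrm{WSC}^n$ be the depth-$n$ fragment of IFPC+WSC.

**Theorem 1.1.** *We have*

$$\mathrm{IFPC}<\mathrm{WSC}^1<\mathrm{WSC}^2<\dots<\mathrm{IFPC{+}WSC}<L_{\omega,2}<L_{\omega,3}<\dots<\mathrm{IFPC{+}WSC{+}I}\le\mathrm{PTIME}.$$

*For all $n,m\ge1$ and $a,c\ge2$, we have $L_{n,a}\le L_{m,c}$ if and only if $n\le m$ and $a\le c$.*

The step $\mathrm{IFPC{+}WSC}<L_{\omega,2}$ is Lichter's separation. We obtain the remaining strict steps from lower bounds for a stronger logic $\mathcal G_a$. It extends IFPC by witnessed choice, unwitnessed choice, and all generalized quantifiers of width at most $a$, whether computable or not. The matching upper bounds need only inflationary fixed-point logic (IFP), without counting.

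**Theorem 1.2.** *Let $r\ge3$, and consider structures with one $r$-ary relation.*

1. *Some sentence $\mathsf I(\Theta;\Phi)$ is not equivalent to any $\mathcal G_{r-1}$-sentence. Here $\Theta$ is one-dimensional, quantifier-free and of width $r$, and $\Phi$ is an IFP+WSC-sentence of depth $1$.*
2. *For every $n\ge1$, some IFP+WSC-sentence of depth $n$ is not equivalent to any $\mathcal G_{r-1}$-sentence of depth less than $n$.*

Thus no finite collection of generalized quantifiers can replace the interpretation operator. The theorem also gives the bounded-width case of Lichter's conjecture.

**Corollary 1.3.** *For every $a$, the hierarchy $\mathrm{WSCI}^n(\mathrm{IFPC})$ restricted to interpretations of width at most $a$ is strict at every level.*

Section 7 treats the two reduct semantics of [10]. It also shows that IFPC+WSC is not even closed under first-order interpretations that preserve the automorphism group.

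We do not separate IFPC+WSC+I from PTIME, and we do not prove the nesting conjecture for unbounded width. The arity of our separating structures grows with the width bound.

**Our Techniques.** We attach to each edge of a Cai–Fürer–Immerman (CFI) structure a second bit, called its key. Every vertex representing the edge also carries a value of the key. No automorphism changes a key, but the logic cannot tell its two values apart. Hence a choice at an edge is possible only after a parameter has fixed the key of that edge. The keys are kept rigid by further CFI structures, which are guarded by keys in the same way.

If all edges have different keys, a formula can choose at only boundedly many of them. This gives the first lower bound. For the second, keys are shared along a tree. One more choice operator then suffices to descend one level of the tree, and it is also necessary.

**Related Work.** The CFI construction is from [2]. Hella [8] showed that CFI structures of large degree defeat generalized quantifiers of bounded arity. Our treatment of these quantifiers adapts his argument, and the case $n=1$ of Theorem 1.2(2) is essentially his lower bound. See [3] for recent arity hierarchies without choice. We move twists using a haven in the sense of Seymour and Thomas [13], as in [5].

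The idea of blocking symmetric choice by rigidity that the logic cannot see is taken from Lichter [10], who uses the multipedes of Gurevich and Shelah [7]. He also uses more parts than a formula has parameters, as we do. Dawar and Richerby [4] conjectured a nesting hierarchy for their version of symmetric choice and asked whether it is closed under interpretations.

The choice operator used here originates in the work of Lichter and Schweitzer on Choiceless Polynomial Time (CPT) [11]. Recent preprints separate CPT from PTIME and from CPT+WSC [12], and CPT with WSC and rank from PTIME [15]. In the last of these logics, witnesses are checked on the whole input, which is the restriction that the interpretation operator lifts.

**Structure of this Article.** Sections 2 and 3 introduce the logics, and Section 4 constructs the structures. Section 5 proves the upper bounds and Section 6 the lower bounds. Section 7 derives the separations, and Section 8 discusses what remains open.

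## 2. Preliminaries

All structures are finite and relational. We write $[N]=\{1,\dots,N\}$, and we identify a subset of a set with its characteristic vector over $\mathbb F_2$. For logics, $L\le L'$ means that every $L$-sentence is equivalent to an $L'$-sentence.

IFPC has element variables and numeric variables, counting terms, and inflationary fixed points, whose relations may have numeric arguments. Isomorphisms fix all numbers. An interpretation consists of a domain formula, a congruence formula, and one formula for each target relation. It may have parameters and numeric coordinates. See [10] for details. If the congruence is equality, we omit its formula when measuring the width.

We use two known facts.

**Fact 2.1** (Immerman–Vardi [9]). *On ordered structures, every polynomial-time computable relation is IFP-definable.*

**Fact 2.2** ([1, 14]). *For every $r\ge3$ there are $\varepsilon>0$ and arbitrarily large simple $r$-regular graphs with the following properties. They are $r$-edge-connected, and every set $U$ of at most half of the vertices is left by at least $\varepsilon|U|$ edges.*

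Indeed, a random $r$-regular graph has both properties asymptotically almost surely.

## 3. Witnessed Symmetric Choice

We recall the operators of [10]. A *WSC-operator* consists of a choice formula, a step formula, a witnessing formula and an output formula. Let $\mathfrak A$ be the current structure, including the relations bound by enclosing operators. Let $\bar u$ be the values of the free element variables of the operator.

A *run* starts with $U_0=\emptyset$. At stage $i$, the choice formula defines a set $T_i$ of element tuples in $(\mathfrak A,U_i)$. We let $J_i$ contain one arbitrary tuple of $T_i$, or none if $T_i$ is empty. Then $U_{i+1}$ is the union of $U_i$ and the relation defined by the step formula in $(\mathfrak A,U_i,J_i)$. The run ends as soon as $U_{i+1}=U_i$, and this relation is called $U^*$.

For all $\bar v,\bar v'\in T_i$, the witnessing formula defines a binary relation in $(\mathfrak A,U_i,U^*)$. The run is *successful* if, for every $i$, these relations are automorphisms of $(\mathfrak A,\bar u,U_0,\dots,U_i)$ and any two tuples of $T_i$ are related by one of them. The operator is true if some successful run satisfies the output formula in $(\mathfrak A,U^*)$.

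An *SC-operator* has no witnessing formula. Its run is successful if each $T_i$ is contained in an orbit of $(\mathfrak A,\bar u,U_0,\dots,U_i)$.

The *interpretation operator* $\mathsf I(\Theta;\Phi)$ is true if the sentence $\Phi$ holds in the structure defined by $\Theta$. Its depth is the larger of the depths of $\Theta$ and $\Phi$. Until Section 7.2 we use the semantics just described, which [10] calls the non-reduct semantics.

**Generalized Quantifiers.** A *generalized quantifier of width $a$* is applied to finitely many formulas. In each of them it binds at most $a$ element variables and any number of numeric variables. Its truth value may be any isomorphism-invariant function of the universe, the relations so defined, and the parameters.

The logic $\mathcal G_a$ is obtained from the formation rules of IFPC by adding WSC-operators, SC-operators and these quantifiers. For use in Section 7.2, a choice operator of $\mathcal G_a$ may exempt some of the relations bound further out from being preserved by its automorphisms. The input relations must always be preserved.

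For fixed $\Phi$, the operator $\mathsf I(\Theta;\Phi)$ with $\Theta$ of width at most $a$ is a generalized quantifier of width $a$. So every $L_{n,a}$-sentence is equivalent to a $\mathcal G_a$-sentence of depth at most $n$.

## 4. The Guarded CFI Construction

Fix $r\ge3$.

### 4.1 Guarded Systems

A *guarded system* has a totally ordered set $V$ of *unknowns* and a set $E$ of *equations*. Each equation is a subset of $V$ of size between $2$ and $r$, and two equations share at most one unknown. Each unknown lies in one or two equations. Those in one equation are *keys*. The others are *edges*, and they form a graph with vertex set $E$.

Every unknown $x$ has a *guard* $\gamma(x)$, which is a key, and $\gamma(h)=h$ for every key $h$. For $\zeta\in\mathbb F_2^V$, define $\partial\zeta\in\mathbb F_2^E$ by $\partial\zeta(e)=\sum_{x\in e}\zeta(x)$.

For $b\in\mathbb F_2^E$ we define a structure $\mathfrak A_b$. Its universe is the union of the *classes*

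$$F_x=\{(x,\alpha)\mid \alpha\colon\{x,\gamma(x)\}\to\mathbb F_2\},\qquad x\in V.$$

The element $(x,\alpha)$ has *value* $\alpha(x)$ and guard $\gamma(x)$. There are three relations.

- The total preorder $\preceq$ orders the classes according to $V$.
- The relation $P$ contains $((x,\alpha),(y,\beta))$ if $y\in\{x,\gamma(x)\}$ and $\alpha(y)=\beta(y)$.
- For an equation $e=\{x_1<\dots<x_s\}$, put $x_{s+1}=\dots=x_r=x_1$. The relation $R$ contains the tuples $\bar u\in F_{x_1}\times\dots\times F_{x_r}$ for which the values of $u_1,\dots,u_s$ sum to $b(e)$.

We write $u\approx v$ if $u$ and $v$ have the same class and the same value. This is quantifier-free definable from $\preceq$ and $P$.

A vector $\zeta\in\mathbb F_2^V$ acts by the *translation* $(x,\alpha)+\zeta=(x,\alpha+\zeta|_{\{x,\gamma(x)\}})$. Translations act on tuples and relations entrywise.

**Lemma 4.1.** *The translation by $\zeta$ is an isomorphism $\mathfrak A_b\to\mathfrak A_{b+\partial\zeta}$. The automorphisms of $\mathfrak A_b$ are exactly the translations with $\partial\zeta=0$.*

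*Proof.* The first statement is immediate. An automorphism preserves each class $F_x$ and its two $\approx$-classes, so it adds a constant $\zeta(x)$ to all values in $F_x$. Since it preserves $P$, it adds $\zeta(\gamma(x))$ to the guard coordinate. It is therefore a translation, and preserving $R$ means $\partial\zeta=0$. ∎

The three relations can be stored in one $r$-ary relation

$$Q=R\ \cup\ \{(u,v,\dots,v)\mid u\preceq v\}\ \cup\ \{(u,u,v,\dots,v)\mid u\ne v,\ (u,v)\in P\}.$$

Tuples of $R$ satisfy $u_1\ne u_2\ne u_3$, and $P$ is reflexive. Hence $Q$ and $(\preceq,P,R)$ are quantifier-free interdefinable. Formally, $\mathfrak A_b$ is a $\{Q\}$-structure.

### 4.2 The Base Graph

For an edge set $W$ of a graph $Y$, let $C(W)$ be the component of $Y-W$ that contains more than half of the vertices. Put $C(W)=\emptyset$ if there is none. Enlarging $W$ can only shrink $C(W)$.

**Lemma 4.2.** *Let $\ell,t\ge1$. There are a connected graph $Y$ with all degrees in $\{r-1,r\}$, a list of $t$ vertices of degree $r-1$, called slots, and an edge set $D$, such that the following hold whenever $|W|\le\ell$.*

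- *(a) At most $|W|$ slots lie outside $C(W)$.*
- *(b) If $W\cap D=\emptyset$, then the first slot lies in $C(W)$.*
- *(c) Some vertex lies in $C(W\cup D\cup W')$ for every edge set $W'$ with $|W'|<r$.*

*Proof.* Take a sufficiently large graph $Y_0$ from Fact 2.2. Call a component *small* if it has at most half of the vertices. After deleting $m$ edges from $Y_0$, every small component has at most $m/\varepsilon$ vertices. Put $s=\lceil(\ell+t)/\varepsilon\rceil$.

A spanning tree of $Y_0$ omits linearly many edges. Among them, greedily choose a set $W_0$ of $t$ edges with pairwise distance greater than $s$. Let $Y=Y_0-W_0$, and make one endpoint of each deleted edge a slot. Let $D$ consist of the edges of $Y$ with an endpoint at distance at most $s$ from the first slot.

The graph $Y-W$ has at most $|W|+1$ components. The small ones have at most $s$ vertices, so each contains at most one slot. As $Y_0$ is large, not all components are small. This proves (a).

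Suppose that $W\cap D=\emptyset$ and that the component of the first slot is small. Then no edge of $W$ touches this component, which contradicts the connectivity of $Y$. This proves (b).

For (c), let $m=\ell+|D|+t+r$. This number is bounded independently of the size of $Y_0$. Choose a vertex $v$ whose distance in $Y_0$ from all edges of $W\cup D\cup W_0$ exceeds $m/\varepsilon$. If the component of $v$ in $Y-(W\cup D\cup W')$ were small, it would touch none of these edges. It would then be left in $Y_0$ only by edges of $W'$, contradicting $r$-edge-connectivity. ∎

### 4.3 Towers and Locks

Given $\ell,n\ge1$, put $N=\ell+3$ and take $Y$ from Lemma 4.2 with $t=nN$. For each edge $f$ of $Y$, create a *master key* $k_f$. Our systems consist of a *main graph* $G$ and a family of locks. The equation at a vertex is the set of its incident edges. We use two kinds of main graph.

**The Flat Main Graph.** This is a copy of $Y$ in which the edge $f$ has guard $k_f$.

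**The Tower of Height $n$.** Take a copy $Y_w$ of $Y$ for each word $w\in[N]^{n-1}$, and create a key $h_u$ for each word $u$ over $[N]$ of length at most $n-1$. All edges of $Y_w$ have guard $h_w$.

For each $u$ with $|u|<n-1$ and all $i<i'$ in $[N]$, add a *link*. This is an edge with guard $h_u$ between an unused slot of $Y_{ui1\dots1}$ and an unused slot of $Y_{ui'1\dots1}$. Each copy needs at most $(n-1)(N-1)\le t$ slots.

The *block* $S_u$ is the subgraph induced by the copies $Y_w$ for which $u$ is a prefix of $w$. It is connected, its *level* is $n-|u|$, and its key is $h_u$. Its *parts* are the components left after deleting the edges with guard $h_u$. So the parts of a block of level $j\ge2$ are $N$ blocks of level $j-1$. The parts of a block of level $1$ are single equations.

**Locks.** For every key $h$, including the master keys, add a separate copy $L_h$ of $Y$ and insert $h$ into the equation at its first slot. The edge $f$ of $L_h$ has guard $h$ if $f\in D$, and guard $k_f$ otherwise. Locks and the flat main graph are called blocks of *level $\infty$*.

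Order the unknowns so that tower keys with longer indices come earlier. The order is otherwise arbitrary. We call $\mathfrak A_b$ *even* if $\sum_{e\in G}b(e)=0$.

**Lemma 4.3.** *Every automorphism $\zeta$ of $\mathfrak A_b$ satisfies $\zeta(h)=0$ for all keys $h$.*

*Proof.* The sum of $\partial\zeta(e)$ over $e\in L_h$ equals $\zeta(h)$. Apply Lemma 4.1. ∎

## 5. Defining the Parity of the Main Graph

The *skeleton* of a system is the ordered set $V$ together with the guard map and the ternary relation "lie in a common equation". It determines the system and is first-order interpretable in $\mathfrak A_b$, with the classes as its elements. By Fact 2.1, all polynomial-time information about the system is IFP-definable on the classes.

The main graph is the component that contains no key. In a tower, consider the edges of the main graph whose guards are at most $h$. The block with key $h$ is the component of this subgraph that contains the edges with guard $h$. Hence blocks and parts are definable.

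**Lemma 5.1.** *For every $n\ge1$, there is an IFP+WSC-sentence of depth $n$ that defines evenness on all towers of height $n$, for all $\ell$.*

*Proof.* The *terminals* of a block or part $S$ are the unknowns lying in exactly one of its equations. A set $X$ of elements *assigns* $x$ if $X\cap F_x$ is one $\approx$-class. If $X$ assigns all terminals of $S$, call $S$ *balanced under $X$* if the assigned values sum to $\sum_{e\in S}b(e)$. For a single equation this is first-order definable.

We construct formulas $\Phi_j(X,q)$ of depth $j$ with the following property. Let $S$ be a block of level $j$ with key $h$, let $q\in F_h$, and let $X$ assign all terminals of $S$. Suppose that $X$, and all further relations and parameters present, are preserved by the translations along cycles of $S$. Then $\Phi_j(X,q)$ holds if and only if $S$ is balanced under $X$.

The edges with guard $h$ form a connected graph on the parts of $S$. Using the order, define a rooted spanning tree of this graph. For each of its non-tree edges $x$, define a cycle $g_x$ of $S$ in which $x$ is the only non-tree edge with guard $h$. Such a cycle exists because the parts are connected.

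The formula $\Phi_j$ is a WSC-operator with a unary stage relation $U$.

- The choice formula finds the least non-tree edge $x$ not yet assigned by $U$. It selects the two elements of $F_x$ whose guard coordinate is the value of $q$. If there is no such edge, it selects nothing.
- The step formula adds the $\approx$-class of the chosen element.
- The witnessing formula defines the identity for two equal elements of the choice set, and the translation by $g_x$ for two distinct ones.

The translation by $g_x$ is definable from $P$ and the skeleton. It exchanges the two elements of the choice set and preserves all stages so far. By assumption it preserves the other relations and parameters. So every run is successful, and $U^*$ assigns all non-tree edges.

The output formula computes an inflationary fixed point $Z$ and tests whether $q\in Z$. An element $z$ enters $Z$ by one of three rules.

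1. It belongs to $U^*$, or it belongs to $X$ and to the class of a terminal of $S$.
2. It lies in $F_x$, where $x$ is the tree edge from a part $S'$ to its parent and $Z\cap F_x=\emptyset$. Moreover, $Z$ assigns the other terminals of $S'$, and $S'$ is balanced under $Z\cup\{z'\mid z'\approx z\}$.
3. It equals $q$, the set $Z$ assigns all terminals of the root part, and that part is balanced under $Z$.

For $j=1$, the balance tests are first-order. For $j>1$, they use $\Phi_{j-1}$ with an existentially quantified element of the key class of the part. The hypothesis for this call holds, because $U^*$, $Z$ and the new parameters avoid the classes of edges inside that part.

Rule 2 assigns the tree edges from the leaves upwards and balances every non-root part. Summing over the parts shows that the root part is balanced exactly when $S$ is. This proves the property of $\Phi_j$.

The whole tower has no terminals. The required sentence therefore says that $\Phi_n(\emptyset,q)$ holds for some $q$ in the class of its key. ∎

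**Lemma 5.2.** *There is a sentence $\mathsf I(\Theta;\Phi)$ of the form stated in Theorem 1.2(1) that defines evenness on all structures of Section 4.3.*

*Proof.* Let $\Theta$ take the quotient by $\approx$ and keep only $\preceq$ and $R$. Both relations respect $\approx$, and $\Theta$ has width $r$.

In the image, every class has two elements, and translations with $\partial\zeta=0$ are still automorphisms. Use the construction of $\Phi_1$ on the entire main graph, with single equations as parts and whole classes as choice sets. No key parameter is needed. To signal acceptance in Rule 3, add all elements of the least key class instead of $q$. ∎

The skeleton has a fixed signature, and the algorithms applied to it do not depend on $r$ or $n$. Hence the arities of all bound relation symbols in these two lemmas are at most an absolute constant $a_0\ge2$.

## 6. Moving the Twist

Fix a $\mathcal G_{r-1}$-sentence in which no variable is bound twice. Let $\ell$ be its number of element variables plus the largest arity of its relation symbols, where we count the input relation even if it is unused. Consider a system from Section 4.3 for this $\ell$.

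A tuple of elements is *short* if it meets at most $\ell$ classes. The values of the variables in scope, extended by an argument tuple of any relation symbol, always form a short tuple. Numbers are fixed by all maps below, so we suppress numeric variables and numeric arguments.

### 6.1 Havens

Let $K(\bar u)$ be the set of guards of the entries of $\bar u$. For a block $S$, let $I(S)$ be its edge set. Define $W_S(\bar u)\subseteq I(S)$ as follows.

- If $S$ has finite level, it consists of the edges whose classes meet $\bar u$.
- If $S$ has level $\infty$, it consists of the edges whose guards lie in $K(\bar u)$.

In both cases, a translation supported in $I(S)\setminus W_S(\bar u)$ fixes $\bar u$.

**Lemma 6.1.** *For every block $S$ and short tuple $\bar u$, there is a component $C_S(\bar u)$ of $S-W_S(\bar u)$. It has more than one vertex and depends only on $W_S(\bar u)$. If we put $C_S(\bar u)=\emptyset$ for all other tuples, then the following hold.*

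1. *Adding entries to $\bar u$ can only shrink $C_S(\bar u)$.*
2. *If $S$ has finite level at least $2$ and $S'$ is a part of $S$, then $C_{S'}(\bar u)\subseteq C_S(\bar u)$.*
3. *If $|\bar p|\le\ell-r$, then some equation lies in $C_S(\bar p\bar u)$ for all $\bar u$ with $|\bar u|<r$.*
4. *If $\bar p$ is short and $h\notin K(\bar p)$ is a key, then the equation containing $h$ lies in $C_{L_h}(\bar p)$.*

*Proof.* If $S$ has level $1$ or $\infty$, it is a copy of $Y$, and we put $C_S(\bar u)=C(W_S(\bar u))$. Each class met by $\bar u$ contributes at most one edge outside $D$. So nonemptiness and (3) follow from Lemma 4.2(c). If $h\notin K(\bar p)$, then $W_{L_h}(\bar p)$ avoids $D$, and Lemma 4.2(b) gives (4).

Now let $S$ have finite level at least $2$. We show by induction on the level that the sets $C_{Y_w}(\bar u)$, for $Y_w\subseteq S$, lie in one component of $S-W_S(\bar u)$. That component will be $C_S(\bar u)$.

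Call a link *bad* if it belongs to $W_S(\bar u)$ or has an endpoint outside the set $C_{Y_w}(\bar u)$ of its copy. By Lemma 4.2(a), there are at most $\ell$ bad links. Two parts of $S$ are joined by $N-2=\ell+1$ edge-disjoint routes, each consisting of two links through a third part. One of these routes has no bad link. Together with the induction hypothesis for the three parts involved, this proves the claim.

Properties (1) and (2) follow from the construction. For (3), apply the level-$1$ case to any copy of $Y$ in $S$ and use (2). ∎

### 6.2 Matching States

A *state* is a triple $\sigma=(b,\bar X,\bar p)$. It consists of the structure $\mathfrak A_b$, the current values $\bar X$ of the bound relation symbols, and the values $\bar p$ of all element variables in scope. We write $\sigma\bar u$ for $(b,\bar X,\bar p\bar u)$. A translation maps $\sigma$ isomorphically to

$$\sigma+\zeta=(b+\partial\zeta,\ \bar X+\zeta,\ \bar p+\zeta).$$

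Fix a block $S$, a tuple $\bar p$, and an equation $e\in C_S(\bar p)$, called the *twist*. A translation $\zeta$ is *safe for $\bar u$* if it is supported in $I(S)\setminus W_S(\bar p)$ and $e+\partial\zeta$ is a single equation in $C_S(\bar p\bar u)$. Relations $X$ and $X'$ *match* if

$$\bar u\in X\iff \bar u+\zeta\in X'\qquad\text{for all }\bar u\text{ and all }\zeta\text{ safe for }\bar u.$$

The states $(b,\bar X,\bar p)$ and $(b+e,\bar X',\bar p)$ *match over $S$* if corresponding relations match.

Safety depends only on the classes of $\bar u$, so matching is symmetric. If $\bar p\bar u$ is short, then a path inside $C_S(\bar p)$ from $e$ to $C_S(\bar p\bar u)$ is safe for $\bar u$. Consequently, each of two matching relations determines the other. Unions of matching relations match.

**Lemma 6.2.** *Let $\sigma$ and $\sigma'$ match over $S$ with twist $e$.*

- *(a) Their input relations and their equality relations match.*
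- *(b) If $\zeta$ is safe for $\bar u$, then $\sigma\bar u$ and $(\sigma'+\zeta)\bar u$ match over $S$ with twist $e+\partial\zeta$.*
- *(c) Matching relations are preserved by the same translations.*
- *(d) If $S'$ is as in Lemma 6.1(2) and $e\in C_{S'}(\bar p)$, then the states match over $S'$.*

*Proof.* (a) Equality, $\preceq$ and $P$ are preserved by all translations. Let $\bar u$ lie in the classes prescribed by an equation $e'$, and let $\zeta$ be safe for $\bar u$. Then $e'$ is either outside $S$ or isolated in $S-W_S(\bar p\bar u)$, so $e'\ne e+\partial\zeta$. Thus $b+\partial\zeta$ and $b+e$ agree at $e'$. Lemma 4.1 now gives the claim for $R$, and hence for $Q$.

(b) If $\eta$ is safe for $\bar v$ in the new pair, then $\zeta+\eta$ is safe for $\bar v$ in the old pair, by Lemma 6.1(1). Therefore $\bar v\in X$ if and only if $\bar v+\eta\in X'+\zeta$.

(c) A translation $\zeta$ that is safe for $\bar u$ is also safe for $\bar u+g$. If $g$ preserves $X'$, then

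$$\bar u\in X\iff\bar u+\zeta\in X'\iff\bar u+g+\zeta\in X'\iff\bar u+g\in X.$$

The converse is symmetric.

(d) By Lemma 6.1(2), a translation that is safe over $S'$ is safe over $S$. ∎

### 6.3 Restricted Choice

In a state with scope $\bar p$, call a tuple $\bar v$ *allowed* if $K(\bar v)\subseteq K(\bar p)$. The *restricted semantics* differs from the actual one in a single respect: a successful run must have only allowed tuples in its choice sets. We write $\models_0$ for it. It is invariant under translations, because they preserve classes.

**Lemma 6.3.** *Let $\Psi$ be a subformula of the fixed sentence, and let $S$ have level greater than the depth of $\Psi$. If $\sigma$ and $\sigma'$ match over $S$, then $\sigma\models_0\Psi$ if and only if $\sigma'\models_0\Psi$. Numeric terms satisfying the same depth bound have equal values.*

*Proof.* We use induction on formulas and terms, for all blocks and states at once. The state $(\sigma'+\zeta)\bar u$ is isomorphic to $\sigma'(\bar u+\zeta)$. So the induction hypothesis and Lemma 6.2(b) give:

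> (∗) The relations defined by a proper subformula in two matching states match.

Atomic formulas follow from Lemma 6.2(a) and the definition of matching, since $0$ is safe for tuples of entries of $\bar p$. Boolean connectives, arithmetic and numeric quantifiers are immediate.

*Quantifiers.* By Lemma 6.1(3), one translation $\zeta$ is safe for all tuples of fewer than $r$ elements. By (∗), it is an isomorphism between the arguments of any generalized quantifier of width $r-1$, and it fixes the parameters. This also covers ordinary quantification and counting over one element. To count longer tuples, apply the same argument to one coordinate at a time, using Lemma 6.2(b).

*Fixed points.* By (∗), corresponding stages match. Hence so do the fixed points.

*Choice operators.* We first arrange that

$$W_S(\bar p\bar v)=W_S(\bar p)\quad\text{for every allowed }\bar v. \tag{1}$$

At level $\infty$, this holds by definition. Otherwise $S$ has level at least $2$. Since $|K(\bar p)|\le\ell<N$, some part $S'$ of $S$ has no edge whose guard is in $K(\bar p)$. Translate $\sigma'$ along a path in $C_S(\bar p)$ so that the twist moves into $C_{S'}(\bar p)$. By Lemma 6.2(b) and (d), the states now match over $S'$. Replace $S$ by $S'$. Then (1) holds, and the level still exceeds the depths of the formulas inside the operator.

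By (1), the zero translation is safe for every allowed tuple, and every safe translation fixes every allowed tuple.

Take a successful run in $\sigma$. We repeat its choices in $\sigma'$. Suppose that the stages $U_i$ and $U_i'$ match. Then the choice sets $T_i$ and $T_i'$ match by (∗). Translations preserve classes, so $T_i'$ also consists of allowed tuples. As $0$ is safe for these tuples, $T_i=T_i'$. The chosen relation $J_i$ matches itself, so the next stages match. Matching relations determine each other, so the two runs end at the same step.

By Lemma 4.1 and Lemma 6.2(c), the automorphisms permitted at stage $i$ are the same translations in both runs. This proves success in $\sigma'$ for an SC-operator.

For a WSC-operator, fix $\bar v,\bar v'\in T_i$ and add them to both scopes, using Lemma 6.2(b) with $\zeta=0$. By (∗), the two witnessing relations match. The first is the graph of a translation. Such a graph is invariant under all translations and therefore matches itself. So the second witnessing relation equals the first, and the run in $\sigma'$ is successful.

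The output formulas agree by induction. The converse direction is symmetric. ∎

### 6.4 The Restriction Is Harmless

Let $h\notin K(\bar p)$ be a key. An *$h$-flip for $\bar u$ over $\bar p$* is a translation $\eta$ such that

- $\eta(h)=1$, and the rest of its support lies in $I(L_h)\setminus W_{L_h}(\bar p)$, and
- $\partial\eta$ is a single equation in $C_{L_h}(\bar p\bar u)$.

Such a translation fixes $\bar p$. It exists whenever $\bar p\bar u$ is short: by Lemma 6.1(4), we can take $h$ together with a path in $C_{L_h}(\bar p)$.

A relation $X$ is *sealed over $\bar p$* if $\bar u\in X\iff\bar u+\eta\in X$ for all $\bar u$, all keys $h\notin K(\bar p)$, and all $h$-flips $\eta$ for $\bar u$. A state is *sealed* if its relations $\bar X$ are sealed over its scope.

Sealed relations remain sealed when the scope is extended, and unions of sealed relations are sealed. Every set of allowed tuples is sealed, since flips fix allowed tuples.

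**Lemma 6.4.** *In a sealed state, every relation defined by a subformula under the restricted semantics is sealed.*

*Proof.* Let $\eta$ be an $h$-flip for $\bar u$. We claim that $\sigma$ and $\sigma+\eta$ match over $L_h$ with twist $\partial\eta$. Indeed, if $\zeta$ is safe for $\bar v$, then $\eta+\zeta$ is an $h$-flip for $\bar v$. For every relation $X$ of $\sigma$, this gives

$$\bar v\in X\iff\bar v+\eta+\zeta\in X\iff\bar v+\zeta\in X+\eta.$$

The zero translation is safe for $\bar u$, and $L_h$ has level $\infty$. By Lemmas 6.2(b) and 6.3, and by invariance under translations,

$$\sigma\bar u\models_0\Psi\iff(\sigma+\eta)\bar u\models_0\Psi\iff\sigma(\bar u+\eta)\models_0\Psi.\qquad∎$$

**Lemma 6.5.** *On sealed states, the actual and the restricted semantics agree.*

*Proof.* We use induction on formulas and terms. Quantifiers only extend the scope. For a fixed-point operator, the induction hypothesis and Lemma 6.4 show that the stages agree and are sealed.

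Consider a choice operator and a run that is successful under either semantics. Suppose that its choices before stage $i$ were allowed. By the induction hypothesis and Lemma 6.4, the stages so far and the set $T_i$ are the same under both semantics and are sealed.

Assume that some $\bar v\in T_i$ has a guard $h\notin K(\bar p)$, and let $\eta$ be an $h$-flip for $\bar v$. Then $\bar v+\eta\in T_i$. The two tuples differ in an $h$-coordinate, so by Lemma 4.3 no automorphism relates them. This contradicts success.

Thus all choice sets contain only allowed tuples. The witnessing and output formulas are then evaluated in sealed states, where the two semantics agree by induction. ∎

## 7. Separating the Fragments

### 7.1 Depth and Width

*Proof of Theorem 1.2.* For (1), take the sentence of Lemma 5.2 and use flat main graphs. For (2), take the sentence of Lemma 5.1 and use towers of height $n$.

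Let $\Psi$ be a $\mathcal G_{r-1}$-sentence, of depth less than $n$ in case (2). Choose $\ell$ for $\Psi$ as in Section 6. In both cases, the main graph $G$ is a block whose level exceeds the depth of $\Psi$.

Pick $e\in C_G(())$, where $()$ is the empty tuple. The initial states on $\mathfrak A_0$ and $\mathfrak A_e$ have no bound relations, so they match over $G$ and are sealed. By Lemmas 6.3 and 6.5, $\Psi$ has the same truth value in both structures. But $\mathfrak A_0$ is even and $\mathfrak A_e$ is not. ∎

*Proof of Theorem 1.1 and Corollary 1.3.* If $n\le m$ and $a\le c$, then $L_{n,a}\le L_{m,c}$ holds syntactically. For the converse, apply Theorem 1.2 with $r=c+1$. If $n>m$, part (2) gives a $\mathrm{WSC}^n$-sentence not expressible in $L_{m,c}$. If $a>c$, part (1) gives an $L_{1,a}$-sentence not expressible in $L_{\omega,c}$.

The same sentences separate consecutive members of the two infinite chains. Lichter's separating sentence [10] has width $2$, which gives $\mathrm{IFPC{+}WSC}<L_{\omega,2}$. The inclusion in PTIME is also from [10].

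Finally, the width-$a$ part of $\mathrm{WSCI}^n(\mathrm{IFPC})$ contains $\mathrm{WSC}^n$ and is contained in $L_{n,a}$. So Corollary 1.3 follows from Theorem 1.2(2). ∎

In Lichter's separation, the interpretation creates new automorphisms. The next statement shows that this is not necessary.

**Corollary 7.1.** *On ternary structures, IFPC+WSC is not closed under first-order interpretations, even under one that preserves the automorphism group of each separating structure.*

*Proof.* Take $r=3$ and flat main graphs. Keep the structure, and add one new element for each two-element $\approx$-class, joined to its members by a new relation. This is a two-dimensional first-order interpretation: represent old elements by pairs $(u,u)$, and new ones by pairs $(u,v)$ with $u\ne v$ and $u\approx v$, up to order. Restriction to the old elements is an isomorphism of automorphism groups.

In the image, run the procedure of Lemma 5.2, choosing between the two new elements of each non-tree edge. The cycle translations witness these choices. So IFP+WSC defines evenness in the image. By the proof of Theorem 1.2(1), IFPC+WSC does not define it in the original structures. ∎

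### 7.2 The Reduct Semantics

Lichter [10] considers two further semantics. The *global reduct semantics* first discards the relations that the sentence does not mention. Our structures have one relation, and a sentence that omits it sees only their common cardinality. So Theorem 1.2 also holds under this semantics.

The *subformula reduct semantics* is the one used by Dawar and Richerby. It discards unmentioned relations at every choice operator. Let $\mathrm{Sub}_a$ be IFPC+WSC under this semantics, with bound relation symbols of at most $a$ element arguments.

**Corollary 7.2.** *For every $a\ge a_0$, the depth hierarchy of $\mathrm{Sub}_a$ is strict, and $\mathrm{Sub}_a$ is not closed under quantifier-free interpretations. The same holds with unwitnessed choice.*

*Proof.* Put $r=a+1$. A choice operator that mentions $Q$ is a $\mathcal G_a$-operator that exempts the unmentioned bound relations. A choice operator that does not mention $Q$ depends only on its parameters and on bound relations with at most $a$ element arguments. It is therefore a generalized quantifier of width $a$. So Theorem 1.2 applies to $\mathrm{Sub}_a$, and this translation does not increase the depth.

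The IFP+WSC-sentences of Lemmas 5.1 and 5.2 belong to $\mathrm{Sub}_a$. They remain correct, because their operators mention the input relations and discarding bound relations does not invalidate a witness. Omitting the witnessing formulas gives the unwitnessed case. ∎

## 8. Discussion

We have determined how the fragments of IFPC+WSC+I of bounded depth and width compare. For choice depth at least $1$ and width at least $2$, no increase in one resource compensates for a loss in the other.

The bound on the width is essential to our proof. By Lemma 5.2, an interpretation as wide as the input relation can forget the guards, after which one choice operator handles towers of every height. For the same reason, Corollary 7.2 settles the analogues of Dawar and Richerby's questions only for fragments of bounded arity.

Lichter's full hierarchy conjecture and the separation of IFPC+WSC+I from PTIME both require lower bounds on a fixed signature against interpretations of every width. Our approach would need guards that no interpretation can discard without also losing the answer to the query. We do not know how to prove this for any construction.

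## References

[1] B. Bollobás. The isoperimetric number of random regular graphs. *European Journal of Combinatorics* 9, 1988.

[2] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.

[3] A. Dawar, L. Hella, B. Pago. Arity hierarchies for quantifiers closed under partial polymorphisms. arXiv:2511.11326, 2025.

[4] A. Dawar, D. Richerby. A fixed-point logic with symmetric choice. *CSL*, 2003.

[5] A. Dawar, D. Richerby. The power of counting logics on restricted classes of finite structures. *CSL*, 2007.

[6] F. Gire, H. K. Hoang. An extension of fixpoint logic with a symmetry-based choice construct. *Information and Computation* 144, 1998.

[7] Y. Gurevich, S. Shelah. On finite rigid structures. *Journal of Symbolic Logic* 61, 1996.

[8] L. Hella. Logical hierarchies in PTIME. *Information and Computation* 129, 1996.

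[9] N. Immerman. Relational queries computable in polynomial time. *Information and Control* 68, 1986. M. Y. Vardi. The complexity of relational query languages. *STOC*, 1982.

[10] M. Lichter. Witnessed symmetric choice and interpretations in fixed-point logic with counting. arXiv:2210.07869, full version. Extended abstract in *ICALP*, 2023.

[11] M. Lichter, P. Schweitzer. Choiceless Polynomial Time with witnessed symmetric choice. arXiv:2205.14003, 2022.

[12] OpenAI. *Choiceless polynomial time with counting does not capture polynomial time*, and *Witnessed symmetric choice is strictly stronger than choiceless polynomial time with counting*. Preprints, github.com/openai/math, 2026.

[13] P. D. Seymour, R. Thomas. Graph searching and a min-max theorem for tree-width. *Journal of Combinatorial Theory, Series B* 58, 1993.

[14] N. C. Wormald. The asymptotic connectivity of labelled regular graphs. *Journal of Combinatorial Theory, Series B* 31, 1981.

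[15] *A Lean-verified proof that CPT+WSC+Rank is a proper subset of PTIME*. arXiv:2612.21673, 2026.
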